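\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.} }{\hfill$\blacksquare$\medskip}
\title{On the strong chromatic number of graphs\\ of large maximum degree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The strong chromatic number $\chi_S(G)$ is the least $r$ such that, however the vertices of $G$ (padded with isolated vertices) are split into parts of size $r$, some proper $r$-coloring uses every color on every part. Axenovich and Martin, and independently Johansson, Johansson and Markstr\"om, proved the sharp bound $\chi_S(G)\leq 2\Delta$ for graphs with $n$ vertices and maximum degree $\Delta\geq n/6$.

We give a self-contained proof that uses one exchange of vertices and one sum of four degrees. It needs only a bound on the degree sum of each edge, so it also gives a sharp Ore-type condition for a $K_3$-factor in a balanced tripartite graph.
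\end{abstract}

\section{Introduction}

Let $G$ be a graph on $n$ vertices and let $r$ be a positive integer. Pad $G$ with isolated vertices until it has $r\lceil n/r\rceil$ vertices. We call $G$ {\bf strongly $r$-colorable} if, for every partition of the padded graph into parts of size $r$, there is a proper $r$-coloring in which each color occurs once in each part. The least such $r$ is the {\bf strong chromatic number} $\chi_S(G)$. The notion is due to Alon \cite{A1} and Fellows \cite{F}.

An early result is the theorem of Fleischner and Stiebitz \cite{FS} that $\chi_S(C_{3m})=3$, which solved a problem of Erd\H{o}s. For graphs of maximum degree $\Delta\geq 1$, Alon \cite{A2} obtained a bound linear in $\Delta$. Haxell lowered it to $3\Delta-1$ in \cite{H1} and to $(11/4+o(1))\Delta$ in \cite{H2}. The conjectured bound is $2\Delta$. Aharoni, Berger and Ziv \cite{ABZ} proved its fractional version, and Lo and Sanhueza-Matamala \cite{LS} proved it asymptotically when $\Delta$ is linear in $n$.

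This note concerns the following theorem of Axenovich and Martin \cite{AM}. The upper bound was found independently by Johansson, Johansson and Markstr\"om \cite{JJM}.

\begin{theorem}\label{main}
Every $n$-vertex graph $G$ of maximum degree $\Delta\geq n/6$ satisfies $\chi_S(G)\leq 2\Delta$. On the other hand, whenever $1\leq\Delta\leq n/2$, some $n$-vertex graph $G_0$ of maximum degree $\Delta$ satisfies $\chi_S(G_0)\geq 2\Delta$.
\end{theorem}

\begin{corollary}
If $n/6\leq\Delta\leq n/2$, then the largest strong chromatic number of an $n$-vertex graph of maximum degree $\Delta$ is exactly $2\Delta$.
\end{corollary}

The proof in \cite{AM} handles two parts with the K\"onig--Hall theorem. For three parts it enlarges a partial coloring, using two recoloring lemmas and a case analysis, with subcases, of the edges among three uncolored vertices. Our proof treats up to three parts at once, replaces that analysis by a single count, and relies on no earlier result.

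Some of its ingredients are not new. Trading a vertex for another vertex of the same part is the basic move in \cite{AM} and \cite{ABZ}, and the configuration in our Claim also occurs in Case~3.3 of \cite{AM}. Induction on the number of edges is a standard device, used for example in \cite{KK1}. What we add is the observation that one exchange moves the only conflict of a coloring to a disjoint edge, and that these two edges cannot both have small degree sum. We have not had access to the text of \cite{JJM}, so these comparisons do not cover the proof given there.

\section{Proof of Theorem \ref{main}}

We begin with the lower bound, using the same example as \cite{AM}. Let $G_0$ consist of $K_{\Delta,\Delta}$ and $n-2\Delta$ isolated vertices. Let $1\leq r<2\Delta$ and put $s=\min\{r,\Delta\}$. Since $r<n$, there are at least two parts. Place $s$ vertices from one side of $K_{\Delta,\Delta}$ in the first part and $s$ vertices from the other side in the second. Any two of these vertices are adjacent or share a part, so they need $2s>r$ colors. Hence $\chi_S(G_0)\geq 2\Delta$.

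\medskip

For the upper bound, let $\Delta\geq n/6$ and $r=2\Delta$. Then $n\leq 3r$, so there are at most three parts. By adding parts made of isolated vertices, to be discarded afterwards, we may assume that there are exactly three. The theorem now follows from the next lemma. A {\bf transversal} is a set with exactly one vertex in each part.

\begin{lemma}\label{three}
Let the vertex set of a graph $H$ be partitioned into three parts of size $r$. If $\deg(u)+\deg(v)\leq r$ for every edge $uv$, then $V(H)$ can be partitioned into $r$ independent transversals.
\end{lemma}

\begin{proof}
By a {\bf coloring} we mean any partition of $V(H)$ into $r$ transversals, called its classes. An edge is {\bf bad} if it lies inside a class. Let $H$ be a counterexample with as few edges as possible, so that every coloring has a bad edge. Deleting an edge preserves the hypothesis. Hence, by minimality, some coloring of $H$ has exactly one bad edge.

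\medskip

\noindent{\it Claim.} Take any coloring with exactly one bad edge $xy$, and let $\{x,y,z\}$ be the class containing it. Suppose that another class $C$ contains no neighbor of $x$ and no neighbor of $y$. Write $C=\{x',y',z'\}$, where $x',y',z'$ lie in the parts of $x,y,z$, respectively. Then $x'z$ and $y'z$ are edges, and exchanging $x$ with $x'$ gives a coloring whose only bad edge is $x'z$.

\begin{quote}
{\it Proof of Claim.} The exchange creates the classes $\{x,y',z'\}$ and $\{x',y,z\}$. The first is independent, and in the second $y$ is adjacent to neither $x'$ nor $z$. The new coloring must have a bad edge, and $x'z$ is the only candidate. By the symmetry between $x$ and $y$, the pair $y'z$ is an edge as well.
\end{quote}

Fix a coloring $\chi$ with exactly one bad edge $xy$, lying in the class $\{x,y,z\}$. Apart from each other, $x$ and $y$ have at most $r-2$ neighbors in total. So one of the other $r-1$ classes, say $\{x',y',z'\}$, is as in the Claim. Exchange $x$ with $x'$ to obtain a coloring $\chi'$. Its only bad edge is $x'z$, lying in the class $\{x',z,y\}$.

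Let $W=\{x,y,x',z\}$, and let $C$ be any of the $r-2$ classes common to $\chi$ and $\chi'$. There are at least two edges between $W$ and $C$. Indeed, this is clear if both $\{x,y\}$ and $\{x',z\}$ send an edge to $C$. If $\{x,y\}$ sends none, then $z$ sends two, by the Claim for $\chi$. If $\{x',z\}$ sends none, then $y$ sends two, by the Claim for $\chi'$.

The edges $xy$, $x'z$ and $y'z$ meet none of these $r-2$ classes, and they contribute a further $2+2+1$ to the sum of the degrees in $W$. Applying the hypothesis to $xy$ and $x'z$, we obtain
$$
2r\;\geq\;\bigl(\deg(x)+\deg(y)\bigr)+\bigl(\deg(x')+\deg(z)\bigr)\;\geq\;2(r-2)+5\;=\;2r+1,
$$
a contradiction. This proves the lemma, and with it Theorem \ref{main}.
\end{proof}

\section{Concluding Remarks}

Passing to complements turns Lemma \ref{three} into a statement about triangles.

\begin{corollary}\label{factor}
Let $F$ be a tripartite graph whose three parts have size $r$. If $\deg(u)+\deg(v)\geq 3r$ for all nonadjacent $u,v$ in different parts, then $F$ has a $K_3$-factor.
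\end{corollary}

\begin{proof}
Let $H$ join two vertices of different parts exactly when $F$ does not. Then $\deg_H(v)=2r-\deg_F(v)$ for every $v$, so Lemma \ref{three} applies to $H$. Its independent transversals are triangles of $F$.
\end{proof}

In particular, minimum degree at least $3r/2$ suffices, as was shown in \cite{AM,JJM}. The number $3r$ is best possible for every $r$. To see this, take positive integers $s,t$ with $s+t=r+1$, and remove from $K_{r,r,r}$ the edges of a copy of $K_{s,t}$ between two parts. Every removed pair now has degree sum $3r-1$, and no triangle contains two of the $r+1$ vertices of this copy, so there is no $K_3$-factor. Degree sum conditions have been studied for equitable colorings by Kierstead and Kostochka \cite{KK2}, and for strong colorings with few neighbors in each part by Zhang \cite{Z}.

The proof of Lemma \ref{three} examines only colorings that are at most two exchanges away from $\chi$. A strong coloring can therefore be found by inserting the edges one at a time and making at most two exchanges after each insertion. With four or more parts, the exchange in the Claim may create several bad edges, and the argument as it stands does not apply.

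\end{document}
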